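\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand\TT{\mathbb T}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\de{\partial}
\newcommand\ddt{\frac{d}{dt}}
\newcommand\ou{\overline u}
\newcommand\tu{\widetilde u}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cE{\mathcal E}
\newcommand\cD{\mathcal D}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\cV{\mathcal V}
\DeclareMathOperator\curl{curl}
\DeclareMathOperator\Real{Re}

\begin{document}

\title{Global stability of three-dimensional Couette flow under fast rotation}
\author{Claude}
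\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that fast rotation removes the transition threshold of Couette flow in the $3d$ Navier--Stokes equations. In a periodic channel driven by a constant wall stress, and at any Reynolds number, Couette flow attracts every Leray--Hopf solution once the rotation is fast enough. For almost all periods, a rotation speed polynomial in the Reynolds number suffices. Between no-slip walls, a polynomial speed forces every Leray--Hopf solution to become two-dimensional, which reduces global stability to the planar problem. Without walls, the basin of attraction contains an $H^1$ ball whose radius grows like a power of the rotation speed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider a viscous incompressible fluid in a frame that rotates about $e_3$. Its velocity $\cU$ solves the Navier--Stokes--Coriolis system
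\begin{equation}\label{eq:NSC}
\de_t\cU+\cU\cdot\nabla\cU+\beta e_3\times\cU-\nu\Delta\cU+\nabla P=0,\qquad \nabla\cdot\cU=0,
\end{equation}
where $0<\nu\le1$ is the inverse Reynolds number and $\beta\in\RR$ is the speed of rotation. The Couette flow $V=(y,0,0)$ is a steady solution for all $\nu$ and $\beta$. A perturbation $u=\cU-V=(u^1,u^2,u^3)$ satisfies
\begin{equation}\label{eq:u}
\de_tu+y\de_xu+u^2e_1+\beta e_3\times u-\nu\Delta u+u\cdot\nabla u+\nabla p=0,\qquad\nabla\cdot u=0.
\end{equation}
At high Reynolds number, the available stability theorems for \eqref{eq:u} require $u$ to be small in terms of $\nu$. Our aim is to dispense with any such condition.

The main setting is the channel $D=(\RR/L_1\ZZ)\times(-1,1)\times(\RR/L_3\ZZ)$, with $u$ and $p$ periodic in $x$ and $z$. On the walls $y=\pm1$ we impose one of the conditions
\[
\text{(S)}\quad u^2=\de_yu^1=\de_yu^3=0,\qquad\qquad\text{(N)}\quad u=0.
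\]
Under (S), often called the Navier-slip condition, the flow is driven by a prescribed wall stress. The mean of $u$ is then conserved, and after a Galilean transformation we always take it to be zero. Condition (N) describes moving no-slip walls.

A \emph{Leray--Hopf solution} is a weak solution $u\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ such that, with $\|\cdot\|$ the $L^2$ norm,
\begin{equation}\label{eq:energy}
\frac12\|u(t)\|^2+\nu\int_s^t\|\nabla u\|^2\le\frac12\|u(s)\|^2-\int_s^t\!\!\int_Du^1u^2\qquad\text{for all }t\ge s,
\end{equation}
for $s=0$ and for almost every $s>0$. We call these times $s$ \emph{admissible}. Such a solution exists for every divergence-free $L^2$ datum tangent to the walls. Our main result is the following.

\begin{theorem}[Global stability]\label{thm:global}
Let $0<\nu\le1$ and impose {\rm(S)}.
\begin{enumerate}
\item For all $L_1,L_3>0$ there is $\beta_0=\beta_0(\nu,L_1,L_3)$ such that, if $|\beta|\ge\beta_0$, every Leray--Hopf solution of \eqref{eq:u} tends to zero in $L^2(D)$ exponentially fast.
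\item There is an absolute constant $\gamma$ such that, for almost every $(L_1,L_3)$, one can take $\beta_0=C\nu^{-\gamma}$ with $C=C(L_1,L_3)$.
\end{enumerate}
\end{theorem}

To state the other results, we split a function into its \emph{planar part} and its \emph{wave part},
\[
\overline f(x,y)=\frac1{L_3}\int_0^{L_3}f\,dz,\qquad\widetilde f=f-\overline f.
\]
Under (N), let $\mathscr A_\nu$ be the global attractor of \eqref{eq:u} restricted to fields $(u^1(x,y),u^2(x,y),0)$. This is the attractor of the $2d$ Couette problem, a compact subset of $L^2$ that attracts bounded sets uniformly \cite{DW,T2}. It does not depend on $\beta$.

\begin{theorem}[No-slip walls]\label{thm:noslip}
Impose {\rm(N)}. For all $L_1,L_3>0$ there is $C$ such that, if $0<\nu\le1$ and $|\beta|\ge C\nu^{-20}$, every Leray--Hopf solution of \eqref{eq:u} satisfies
\[
\sup_{t\ge0}e^t\|\tu(t)\|<\infty,\qquad\lim_{t\to\infty}\operatorname{dist}_{L^2}(u(t),\mathscr A_\nu)=0.
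\]
In particular, if $\mathscr A_\nu=\{0\}$, then every Leray--Hopf solution tends to zero.
\end{theorem}

The last result concerns the domain $\TT\times\RR\times\TT$, with $\TT=\RR/2\pi\ZZ$, on which the threshold problem is usually posed. Let $S(t)$ be the solution operator of the linearization of \eqref{eq:u} there.

\begin{theorem}[No walls]\label{thm:line}
There are absolute constants $\theta,C>0$ with the following property. If $u(0)$ is divergence-free and
\[
|\beta|\ge C,\qquad|\beta|^{-\theta}\le\nu\le1,\qquad\|u(0)\|_{H^1(\TT\times\RR\times\TT)}\le|\beta|^\theta,
\]
then the strong solution of \eqref{eq:u} is global and tends to zero in $L^2$. Moreover,
\[
\|\tu(t)-S(t)\tu(0)\|\le|\beta|^{-1/200}e^{-\nu t/4}.
\]
\end{theorem}

\begin{remark}
We comment on the scope of these statements.
\begin{enumerate}
\item The rotation speeds in Theorems \ref{thm:global} and \ref{thm:noslip} do not depend on the data. Under (S) there is thus no other steady state, no periodic orbit and no sustained turbulence. The Coriolis force does not appear in \eqref{eq:energy}, so the classical energy method cannot detect this.
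\item Theorem \ref{thm:noslip} does not give global stability under (N) at every Reynolds number. Numerical evidence suggests that $\mathscr A_\nu=\{0\}$ for all $\nu$, but this is an open problem \cite{DCG}. Planar solutions solve \eqref{eq:u} for every $\beta$, so rotation cannot achieve more than the theorem states.
\item The exponents are far from optimal, and our $\gamma$ and $1/\theta$ are very large. Part (1) of Theorem \ref{thm:global} is proved by compactness and gives no value for $\beta_0$. We make no claim about the regime in which $\beta$ is fixed and $\nu\to0$.
\end{enumerate}
\end{remark}

\subsubsection*{Context}
Without rotation, Couette flow is stable under Sobolev perturbations of size $c\nu$, see \cite{BGM,WZ,CWZ}. It is not expected to be globally stable at high Reynolds number, since non-laminar states have been computed under both (S) and (N) \cite{Wa}. Rigorous results on global stability mostly rest on the energy method, and are limited to small Reynolds numbers. Polynomial Lyapunov functionals have extended this range by a finite amount for some planar flows \cite{FGC,DCG}. We know of no earlier proof that a three-dimensional wall-bounded shear flow is globally stable at arbitrarily large Reynolds number.

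\subsubsection*{The effect of rotation}
Experiments and simulations show that rotation can extinguish turbulence in Couette flow \cite{TTA,LL}. On $\TT\times\RR\times\TT$, when $\beta(\beta-1)>0$, Huang, Sun and Xu \cite{HSX} proved stability for perturbations of size $c\nu$. Coti Zelati, Del Zotto and Widmayer \cite{CDW} used the dispersion of the $x$-independent modes to reach $c\nu^{8/9}$, and $c\nu^{5/6}$ when $\beta(\beta-1)\gtrsim\nu^{-1}$. Li, Sun, Wang, Wei and Zhang \cite{LSWWZ} then obtained $c\nu^{5/6}$ whenever $\beta(\beta-1)>0$, and every exponent above $2/3$ on $\TT\times\RR^2$.

These bounds stay small however fast the rotation is, and \cite{CDW} leaves open how fast rotation acts on the $x$-dependent modes. The present work starts from that question. Theorem \ref{thm:line} needs faster rotation than \cite{CDW} and does not track inviscid damping, but it shows that the admissible size tends to infinity with $|\beta|$. Theorem \ref{thm:global} shows that between walls it can be infinite at a finite $\beta$.

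\subsubsection*{A parallel with body-forced flows}
The closest precedent is due to Gallet \cite{Ga}. He showed that in a periodic box with a $z$-independent body force, fast rotation makes every flow two-dimensional in the long run. A related result on the $\beta$-plane is in \cite{AW}.

We also borrow several ideas from the theory of rapidly rotating fluids. The cancellation in Lemma \ref{lem:null} is Greenspan's \cite{Gr}. Averaging over fast oscillations, and the use of generic periods, follow Schochet \cite{Sc} and Babin, Mahalov and Nicolaenko \cite{BMN}. The damping of inertial waves by no-slip side walls was studied in \cite{BDG}. The use of dispersion for large data goes back to \cite{CDGG}, see also \cite{GR}.

\subsection{Structure of the equations}
The field $e_3\times\ou$ is a gradient, so $\beta$ drops out of the equation for $\ou$. With $\cV=V+\ou$ we obtain
\begin{align}
\de_t\ou+y\de_x\ou+\ou^2e_1+\ou\cdot\nabla\ou-\nu\Delta\ou+\nabla\overline p&=F,&F&=-\overline{\tu\cdot\nabla\tu},\label{eq:planar}\\
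\de_t\tu+\beta e_3\times\tu-\nu\Delta\tu+\nabla\widetilde p&=-\widetilde\cN,&\cN&=\cV\cdot\nabla\tu+\tu\cdot\nabla\cV+\tu\cdot\nabla\tu.\label{eq:wave}
\end{align}
The planar vorticity $\zeta=\de_x\ou^2-\de_y\ou^1$ solves
\begin{equation}\label{eq:zeta}
\de_t\zeta+\cV\cdot\nabla\zeta-\nu\Delta\zeta=\de_xF^2-\de_yF^1,
\end{equation}
and under (S) it vanishes on the walls. The component $\ou^3$ is a passive scalar with source $F^3$.

\subsection{Overview of the proofs}
Under both (S) and (N), every solution enters a ball whose radius does not depend on $\beta$. It remains to control the waves inside this ball, and the mechanism differs in the three settings.

Under (S) the waves do not disperse, and we have no damping for them beyond the viscous rate. However, on average they exchange no energy with any planar flow, including $V$. The planar part then decays by \eqref{eq:zeta}. This gives part (1) of Theorem \ref{thm:global}, with no information on regularity or on resonant triads.

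For part (2), comparing $u$ with a solution of a limit system would cost a factor exponential in $\nu^{-1}$. The $H^1$ estimate is not available either, because it contains a boundary term of size $\beta$. We prove instead that the norm of the \emph{tangential} gradient of $\tu$ is almost decreasing, and that this norm controls the solution.

Under (N) no inertial wave satisfies the boundary condition. We quantify this fact, and deduce a damping rate for $\tu$ that exceeds any growth the planar flow can cause. Without walls we prove a dispersive estimate for all wave modes, by freezing the shear on time intervals of length $|\beta|^{-1/2}$.

\subsection{Additional notation}
Constants $C,c>0$ depend only on the periods. The letter $b$ denotes absolute exponents, which may change from line to line. We write $\langle\cdot,\cdot\rangle$ for the Hermitian product of $L^2$, while $f\cdot g$ is always complex bilinear. We set $\langle\tau\rangle=(1+\tau^2)^{1/2}$, $\nabla'=(\de_x,\de_z)$ and $\Delta'=\de_x^2+\de_z^2$. The Leray projection is $\PP$.

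A \emph{strong solution} is one in $C_tH^1\cap L^2_tH^2$. We use the following classical facts \cite{T1,T2}. Strong solutions exist locally for $H^1$ data, and continue as long as the $H^1$ norm stays bounded. A Leray--Hopf solution agrees with the strong solution issued from its value at an admissible time. Weak solutions in two dimensions are unique, satisfy the energy equality and are strong for positive times.

\section{Linear analysis}

Fix a wave vector $(k,l)$ in the variables $(x,z)$ with $l\neq0$, and let $\kappa=(k^2+l^2)^{1/2}$. For a field $f$ proportional to $e^{i(kx+lz)}$, we write $f=(a,v,w)$ for its components in the frame $e_\parallel=(k,0,l)/\kappa$, $e_2$, $e_\parallel\times e_2$. Then
\begin{equation}\label{eq:frame}
\nabla\cdot f=i\kappa a+\de_yv,\qquad\curl f=(\de_yw,\,-i\kappa w,\,i\kappa v-\de_ya).
\end{equation}
We will often use that $\curl(e_3\times f)=-\de_zf$ when $\nabla\cdot f=0$.

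\subsection{Inertial modes in the channel}
For $n\ge1$ let $s_n(y)=\sin(n\pi(y+1)/2)$. For each index $j=(k,l,n,\pm)$ with $l\ne0$, set
\[
\mu_j=\pm\Big(\kappa^2+\frac{n^2\pi^2}4\Big)^{1/2},\qquad\lambda_j=-\frac l{\mu_j},\qquad
\phi_j=\frac{e^{i(kx+lz)}}{\sqrt{2L_1L_3}}\Big(\frac{is_n'}{\mu_j},\frac{\kappa s_n}{\mu_j},is_n\Big).
\]
We write $k_j,l_j,\kappa_j,n_j$ for the quantities attached to $j$. Note that $|\phi_j|\le C$ and $|\nabla\phi_j|\le C|\mu_j|$. Let $\Pi_N$ be the orthogonal projection onto the modes with $|\mu_j|\le N$. There are at most $CN^3$ of them.

\begin{lemma}\label{lem:modes}
The $\phi_j$ form an orthonormal basis of the space of divergence-free $L^2$ fields $f$ that are tangent to the walls and have $\overline f=0$. We have $\curl\phi_j=\mu_j\phi_j$, and $e_3\times\phi_j-i\lambda_j\phi_j$ is a gradient. If such a field $f$ is in $H^1$, then
\begin{equation}\label{eq:tail}
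\|f-\Pi_Nf\|\le CN^{-1/2}\|\nabla f\|,\qquad N\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Orthonormality and the formula for the curl follow by direct computation from \eqref{eq:frame}. For fixed $(k,l)$, the space consists of the fields $(i\de_yv/\kappa,v,w)$ with $v\in H^1_0(-1,1)$ and $w\in L^2(-1,1)$. The two modes with index $n$ have the same span as $(is_n'/\kappa,s_n,0)$ and $(0,0,s_n)$, which proves completeness. The field $e_3\times\phi_j-i\lambda_j\phi_j$ is curl-free, so it is the gradient of $(il)^{-1}$ times its $e_3$ component.

The frequencies $\kappa>N/2$ contribute at most $CN^{-1}\|\nabla f\|$ to \eqref{eq:tail}. For $\kappa\le N/2$, the operator $\Pi_N$ truncates the sine series of $v$ and $w$, and the cosine series of $a$, at an index at least $cN$. One integration by parts bounds each tail by $CN^{-1/2}$ times the $H^1(-1,1)$ norm.
\end{proof}

Let $X\in H^1(D)$ be independent of $z$, divergence-free and tangent to the walls. Its interaction with two modes is
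\begin{equation}\label{eq:A}
A_{jm}(X)=\int_D(X\cdot\nabla\phi_j+\phi_j\cdot\nabla X)\cdot\phi_m=-\int_D\big[(X\cdot\nabla\phi_m)\cdot\phi_j+(\phi_j\cdot\nabla\phi_m)\cdot X\big].
\end{equation}
In particular $|A_{jm}(X)|\le C|\mu_m|\,\|X\|$.

\begin{lemma}\label{lem:null}
We have $A_{jm}(X)=0$ unless $l_j+l_m=0$. If $l_j+l_m=0$ and $\lambda_j+\lambda_m=0$, then $\mu_j=\mu_m$ and $A_{jm}(X)+A_{mj}(X)=0$.
\end{lemma}

\begin{proof}
The first claim follows by integrating in $z$. If $l_j+l_m=0$, then $\lambda_j+\lambda_m=l_m(\mu_j^{-1}-\mu_m^{-1})$, which vanishes only if $\mu_j=\mu_m$. Moreover,
\[
\phi_j\cdot\nabla\phi_m+\phi_m\cdot\nabla\phi_j=\nabla(\phi_j\cdot\phi_m)+(\mu_j-\mu_m)\,\phi_j\times\phi_m.
\]
So when $\mu_j=\mu_m$, \eqref{eq:A} gives $A_{jm}(X)+A_{mj}(X)=-2\int_DX\cdot\nabla(\phi_j\cdot\phi_m)=0$.
\end{proof}

\begin{lemma}\label{lem:divisors}
For almost every $(L_1,L_3)$ there is $c>0$ such that, for all $N\ge1$ and all modes with $|\mu_j|,|\mu_{j'}|,|\mu_m|\le N$, the following hold.
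\begin{enumerate}
\item $|\lambda_j+\lambda_{j'}+\lambda_m|\ge cN^{-52}$.
\item If $l_j+l_m=0$, then either $|\lambda_j+\lambda_m|\ge cN^{-7}$, or $\mu_j=\mu_m$ and $\kappa_j=\kappa_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k=2\pi\hat k/L_1$ and $l=2\pi\hat l/L_3$, with $\hat k,\hat l\in\ZZ$.

(1) Fix $L_1$, put $\sigma=(2\pi/L_3)^2$, and label the three modes $1,2,3$. Then $\lambda_r^2=\sigma/(\sigma+\rho_r)$, where $\rho_r=(k_r^2+n_r^2\pi^2/4)/\hat l_r^2$ does not depend on $\sigma$. Hence
\[
\prod_{\pm,\pm}(\lambda_1\pm\lambda_2\pm\lambda_3)=\sum_r\lambda_r^4-2\sum_{r<r'}\lambda_r^2\lambda_{r'}^2=\frac{\sigma^2Y(\sigma)}{\prod_r(\sigma+\rho_r)^2},
\]
where $Y$ is a quartic polynomial with leading coefficient $-3$. The set $\{|Y|<N^{-40}\}$ therefore has measure at most $CN^{-10}$. There are at most $CN^9$ triples whose integer indices are bounded by $N$. We apply the Borel--Cantelli lemma along dyadic $N$, and also discard the roots of all the polynomials $Y$. For almost every $\sigma$ we obtain $|Y(\sigma)|\ge cN^{-40}$ for all such triples and all $N$. The denominator is at most $CN^{12}$, and each factor on the left is at most $3$ in modulus. This proves (1).

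(2) We have $\mu_j^2-\mu_m^2=(2\pi/L_1)^2I+\pi^2I'/4$, with $I=\hat k_j^2-\hat k_m^2$ and $I'=n_j^2-n_m^2$. For almost every $L_1$, this has modulus at least $c(1+|I|)^{-2}\ge cN^{-4}$ unless $I=I'=0$. In that case $|\lambda_j+\lambda_m|\ge cN^{-7}$. If $I=I'=0$, then $\kappa_j=\kappa_m$ and $\mu_j=\pm\mu_m$. The minus sign gives $|\lambda_j+\lambda_m|\ge cN^{-1}$.
\end{proof}

\subsection{Damping by no-slip walls}
An inertial wave of frequency $\beta\tau$ solves $i\tau\curl f=\de_zf$. We measure the defect in this equation by
\[
\cR_\tau(f)=\langle\tau\rangle^{-1}\|i\tau\curl f-\de_zf\|_{H^{-1}},
\]
where $H^{-1}$ is the dual of $H^1_0(D)$ with the norm $\|\nabla\cdot\|$. The next lemma bounds the defect from below. It uses an identity of Pohozaev type, as in the Liouville theorem for Beltrami fields in \cite{CC}.

\begin{lemma}\label{lem:defect}
Let $f\in H^1_0(D;\mathbb C^3)$ be divergence-free with $\overline f=0$. For all $\tau\in\RR$,
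\[
\|f\|^2\le C\,\cR_\tau(f)^{2/5}\|\nabla f\|^{8/5}.
\]
\end{lemma}

\begin{proof}
All three norms split orthogonally over $(k,l)$. By H\"older's inequality we may assume that $f=(a,v,w)\neq0$ has a single wave vector. Put
\[
G=\tau\curl f-lf,\qquad r=\|G\|_{H^{-1}}\|\nabla f\|,\qquad N=\|\nabla f\|/\|f\|\ge\kappa\ge|l|\ge c.
\]
We must show that $\langle\tau\rangle\|f\|^2\le CN^3r$. Using \eqref{eq:frame}, the relation $\de_yv=-i\kappa a$ and integration by parts, we find
\begin{align}
|\langle G,f\rangle|&\ge(|l|-|\tau|N)\|f\|^2,\label{eq:t1}\\
\Real\langle G,(-a,-v,w)\rangle&=l\,(\|a\|^2+\|v\|^2-\|w\|^2),\label{eq:t2}\\
\Real\langle G,y(w,0,-a)\rangle&=\tfrac\tau2(\|v\|^2-\|a\|^2-\|w\|^2),\label{eq:t3}\\
|\langle G,\kappa^{-1}(0,-iw,iv)\rangle|&\ge(|\tau|-1)\|f\|^2.\label{eq:t4}
\end{align}
In \eqref{eq:t4} we used that the curl of the test field is $f$. Each test field is in $H^1_0$, with gradient bounded by $C\|\nabla f\|$. So each left-hand side is at most $Cr$ in modulus.

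If $|\tau|\ge2$, the claim follows from \eqref{eq:t4}. If $|\tau|\le|l|/(2N)$, it follows from \eqref{eq:t1}. Otherwise $c/N\le|\tau|\le2$, and \eqref{eq:t2} and \eqref{eq:t3} together give $\|a\|^2\le CNr$. Then $\|v\|\le\|\de_yv\|=\kappa\|a\|$ gives $\|v\|^2\le CN^3r$, and \eqref{eq:t2} gives the same bound for $\|w\|^2$.
\end{proof}

We now transfer this to the evolution problem. That a fast flow without regular eigenfunctions enhances dissipation is familiar from \cite{CKRZ}. Here we need a quantitative form that applies to weak solutions.

For $0<\delta\le\delta_0(L_1,L_3)\le\frac14$, let $\chi(y)$ be a smooth cutoff with $|\chi'|\le C/\delta$. It vanishes within distance $\delta$ of the walls and equals $1$ at distance at least $3\delta$. For $\psi\in H^1_0(D)$ we have
\begin{equation}\label{eq:hardy}
\|\psi\|_{L^2(\{1-|y|<3\delta\})}\le C\delta\|\nabla\psi\|.
\end{equation}

\begin{proposition}\label{prop:wall}
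Let $f\in C_w([s,t];L^2)\cap L^2(s,t;H^1_0)$ be divergence-free with $\overline f=0$. Suppose that, in the weak sense,
\[
\de_tf+\beta e_3\times f-\nu\Delta f+\nabla p=\nabla\cdot\Sigma,\qquad\|\Sigma\|_{L^{3/2}}\le K\|\nabla f\|\ \text{ at almost every time},
\]
where $K\ge1$. If $\delta\le\delta_0$ and $|\beta|\ge K\delta^{-5/2}$, then
\[
\int_s^t\|f\|^2\le C\delta^{2/5}\int_s^t\|\nabla f\|^2+C\delta^{-8/5}|\beta|^{-1}\big(\|f(s)\|^2+\|f(t)\|^2\big).
\]
\end{proposition}

\begin{proof}
For $\psi\in H^1_0$, let $J\psi\in C_c^\infty(D)$ be the mollification of $\chi\psi$ at scale $\delta/2$. By \eqref{eq:hardy} and Young's inequality,
\[
\delta^{-1}\|\psi-J\psi\|+\|\nabla J\psi\|+\delta^{3/2}\|\nabla^2J\psi\|_{L^2\cap L^3}\le C\|\nabla\psi\|.
\]
So the transpose $J'$ is bounded on $H^{-1}$, and $\|h-J'h\|_{H^{-1}}\le C\delta\|h\|$ for $h\in L^2$. Testing the equation with $\curl J\psi$ gives
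\[
\de_tJ'\curl f-\beta J'\de_zf=g,\qquad\|g\|_{H^{-1}}\le CK\delta^{-3/2}\|\nabla f\|\le C\delta|\beta|\,\|\nabla f\|.
\]
Extend $f$ and $g$ by zero outside $[s,t]$, and let $\hat f(\sigma),\hat g(\sigma)$ be their Fourier transforms in time. With $\tau=\sigma/\beta$,
\[
\beta J'(i\tau\curl\hat f-\de_z\hat f)=\hat g+e^{-i\sigma s}J'\curl f(s)-e^{-i\sigma t}J'\curl f(t).
\]
It follows that
\[
\cR_\tau(\hat f)\le C\delta\|\nabla\hat f\|+|\beta|^{-1}\|\hat g\|_{H^{-1}}+C|\beta|^{-1}\langle\tau\rangle^{-1}\big(\|f(s)\|+\|f(t)\|\big).
\]
By Plancherel's theorem,
\[
\int_\RR\cR_{\sigma/\beta}(\hat f)^2\,d\sigma\le C\delta^2\int_s^t\|\nabla f\|^2+C|\beta|^{-1}\big(\|f(s)\|^2+\|f(t)\|^2\big).
\]
Lemma \ref{lem:defect} and Young's inequality give $\|\hat f\|^2\le C\delta^{2/5}\|\nabla\hat f\|^2+C\delta^{-8/5}\cR_\tau(\hat f)^2$. We conclude by integrating in $\sigma$.
\end{proof}

\subsection{Sheared waves without walls}
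In this subsection the domain is $\TT\times\RR\times\TT$, the frequency is $\xi=(k,\eta,l)$, and $|\beta|\ge2$. The first lemma uses the unknowns of \cite{CDW}.

\begin{lemma}\label{lem:semigroup}
If $f$ is divergence-free and $\overline f=0$, then $\|S(t)f\|\le C\nu^{-1/3}e^{-\nu t}\|f\|$.
\end{lemma}

\begin{proof}
Let $u=S(t)f$. Let $q$ and $\omega$ be the Fourier transforms of $\Delta u^2$ and $\de_zu^1-\de_xu^3$, evaluated along $\xi_t=(k,\eta-kt,l)$. With $\rho=|\xi_t|$, the linearized equations are
\[
\dot q=-i\beta l\omega-\nu\rho^2q,\qquad\dot\omega=-i(\beta-1)l\rho^{-2}q-\nu\rho^2\omega.
\]
The quantity $H=\rho^{-2}|q|^2+\frac\beta{\beta-1}|\omega|^2$ is comparable to $\kappa^2|\hat u(t,\xi_t)|^2$, uniformly in $\beta$. It satisfies
\[
\dot H=-2\dot\rho\rho^{-3}|q|^2-2\nu\rho^2H\le2\big(\max(-\dot\rho/\rho,0)-\nu\rho^2\big)H.
\]
If $k=0$, then $\rho\ge1$ is constant and the claim follows. If $k\ne0$, then $\rho$ is convex, $\rho(0)\le(1+t)\min_{[0,t]}\rho$, and $\int_0^t\rho^2\ge t+t^3/12$. Thus
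\[
H(t)^{1/2}\le(1+t)e^{-\nu t^3/12}e^{-\nu t}H(0)^{1/2}\le C\nu^{-1/3}e^{-\nu t}H(0)^{1/2}.\qedhere
\]
\end{proof}

For $N\ge1$, let $P_N$ be a standard smooth Fourier cutoff, equal to $1$ on $|\xi|\le N$ and supported in $|\xi|\le2N$.

\begin{lemma}\label{lem:disp}
Let $I$ be an interval of length $h=|\beta|^{-1/2}$. Suppose that $f$ is divergence-free, $\overline f=0$, and $\de_tf+y\de_xf+\beta\PP(e_3\times f)=g$ on $I$. Then
\[
\int_I\|P_Nf\|_{L^\infty}^2\le CN^{9/2}|\beta|^{-1/6}\int_I\big(\|f\|^2+\|g\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(\xi)=l/|\xi|$ and $\mathcal B=\{|k|\le2N,\ 1\le|l|\le2N,\ |\eta|\le4N\}$. We have $\de_\eta^2\Lambda=l(2\eta^2-\kappa^2)|\xi|^{-5}$. For fixed $(k,l)$, the set where $|2\eta^2-\kappa^2|<\epsilon$ has measure at most $C\epsilon$. On the rest of $\mathcal B$ we have $|\de_\eta^2\Lambda|\ge c\epsilon N^{-5}$. Van der Corput's lemma with $\epsilon=|\beta t|^{-1/3}$, summed over $(k,l)$, bounds the kernel of $e^{\pm i\beta t\Lambda}\mathbf1_{\mathcal B}$ by $CN^{9/2}|\beta t|^{-1/3}$. The $TT^*$ argument and Young's inequality in time then give
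\begin{equation}\label{eq:strichartz}
\int_I\|e^{\pm i\beta t\Lambda}\mathbf1_{\mathcal B}\varphi\|_{L^\infty}^2\,dt\le CN^{9/2}h|\beta|^{-1/6}\|\varphi\|^2.
\end{equation}

Write $P_Nf=f_++f_-$, where $\curl f_\pm=\pm|\nabla|f_\pm$. On $f_\pm$, the operator $\PP(e_3\times\cdot)$ acts as $\mp i\Lambda$. The symbol $m$ of the map $f\mapsto f_\pm$ satisfies $|k\de_\eta m|\le C$, so this map commutes with $y\de_x$ up to an operator bounded on $L^2$.

Choose $t_0\in I$ with $\|f(t_0)\|^2\le h^{-1}\int_I\|f\|^2$, and set $\Phi_\pm(t,x,y,z)=f_\pm(t,x+(t-t_0)y,y,z)$. These functions have Fourier support in $\mathcal B$, and the same $L^\infty$ norms as $f_\pm$. Since $|\Lambda(k,\eta-k(t-t_0),l)-\Lambda(\xi)|\le h$, they solve
\[
\de_t\Phi_\pm\mp i\beta\Lambda\Phi_\pm=G_\pm,\qquad\|G_\pm\|\le C\|g\|+C|\beta|h\|f\|=C\|g\|+Ch^{-1}\|f\|.
\]
Hence $\big(\|\Phi_\pm(t_0)\|+\int_I\|G_\pm\|\big)^2\le Ch^{-1}\int_I(\|f\|^2+\|g\|^2)$. Duhamel's formula, Minkowski's inequality and \eqref{eq:strichartz} finish the proof.
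\end{proof}

\section{Nonlinear analysis}

\subsection{Preliminaries}
We first find absorbing sets that do not depend on $\beta$. Under (N) we use the background flow of Hopf \cite{Ho} and Doering--Constantin \cite{DC}.

\begin{lemma}\label{lem:absorb}
Let $u$ be a Leray--Hopf solution in $D$, for any $\beta$. There is an admissible time $t_0$ with the following property.
\begin{enumerate}
\item Under {\rm(S)}, $\|u(t_0)\|_{H^1}\le R$, where $R\ge1$ depends only on the periods.
\item Under {\rm(N)}, $\|u(t)\|^2\le C\nu^{-1}$ and $\int_s^t\|\nabla u\|^2\le C\nu^{-2}+C\nu^{-1}(t-s)$ for $t\ge s\ge t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of $u^2$ in $(x,z)$ vanishes. So the Coriolis term contributes nothing when we test \eqref{eq:u} with a field $g(y)e_1$.

Under (S), testing with $V$ gives $\ddt\langle u,V\rangle=\int_Du^1u^2-\nu\langle\nabla u,\nabla V\rangle$. Adding this to \eqref{eq:energy}, we get
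\[
\|V+u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\|V+u(0)\|^2+\nu|D|t.
\]
So $\|\nabla u\|^2\le2|D|$ on a set of times of positive measure, and Poincar\'e's inequality gives (1).

Under (N), let $B=(1-\chi)V$ and $v=u+\chi V$, so that $V+u=B+v$. We test with $\chi V$ and add \eqref{eq:energy}. In the integrated sense, starting from admissible times, this gives
\[
\frac12\ddt\|v\|^2+\nu\|\nabla v\|^2\le-\nu\langle\nabla B,\nabla v\rangle-\int_D\de_yB^1v^1v^2\le C\nu\delta^{-1/2}\|\nabla v\|+C\delta\|\nabla v\|^2,
\]
where we used \eqref{eq:hardy}. With $\delta=c\nu$ we obtain $\ddt\|v\|^2+\nu\|\nabla v\|^2\le C$. Since $\|\nabla(\chi V)\|^2\le C\nu^{-1}$, the inequalities of Poincar\'e and Gr\"onwall give (2).
\end{proof}

The next lemma shows that the planar part obeys polynomial bounds, whatever its size.

\begin{lemma}\label{lem:planar}
Let $\ou$ be a strong solution of \eqref{eq:planar} on $[0,T)$ with a given force $F$. The domain is either $D$, with {\rm(S)} and with $F$ of zero mean, or $\TT\times\RR\times\TT$. Let $M\ge1$ bound $\nu^{-1}$, $\|\ou(0)\|_{H^1}$ and $\|F\|_{L^2_tL^2}$, and in the second case also $\|F\|_{L^1_tL^2}$. Then
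\[
\sup_{[0,T)}\|\ou\|_{H^1}^2+\int_0^T\|\nabla\ou\|_{H^1}^2\le CM^b.
\]
If $T=\infty$, then $\|\ou(t)\|\to0$.
\end{lemma}

\begin{proof}
From \eqref{eq:zeta},
\begin{equation}\label{eq:enstrophy}
\ddt\|\zeta\|^2+\nu\|\nabla\zeta\|^2\le\nu^{-1}\|F\|^2.
\end{equation}
This bounds $\nabla(\ou^1,\ou^2)$ in $L^\infty_tL^2$ and $\nabla^2(\ou^1,\ou^2)$ in $L^2_tL^2$. Since $\ou^2$ has zero mean in $x$, we have $|\int\ou^1\ou^2|\le C\|\nabla\zeta\|^2$, and so
\[
\frac12\ddt\|\ou\|^2+\nu\|\nabla\ou\|^2\le C\|\nabla\zeta\|^2+\|F\|\|\ou\|.
\]
We treat the last term by Poincar\'e's inequality in $D$, and by the $L^1_t$ bound otherwise. This gives $\sup\|\ou\|^2+\int\|\nabla\ou\|^2\le CM^b$. Next, Ladyzhenskaya's inequality yields
\[
\ddt\|\nabla\ou^3\|^2+\nu\|\Delta\ou^3\|^2\le C\nu^{-1}\big((1+\|\zeta\|^2)\|\nabla\ou^3\|^2+\|F\|^2\big).
\]
The time integral of the right-hand side is already bounded by $CM^b$, which proves the estimate.

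Let $T=\infty$. Then $\|\nabla\ou\|^2$ is integrable, and its derivative is bounded above by an integrable function. So it tends to zero. It only remains to consider the $x$-average of $\ou$ on the unbounded domain. This solves a heat equation with a source bounded in $L^2$ by $\|F\|+C\|\nabla\ou\|_{H^1}^2\in L^1_t$. Hence it also tends to zero.
\end{proof}

Finally, under (S) each $\phi_j$ is a valid test function for \eqref{eq:wave}. By Lemma \ref{lem:modes}, the amplitudes $c_j=\langle\tu,\phi_j\rangle$ of any weak solution satisfy
\begin{equation}\label{eq:amplitude}
|\dot c_j+i\beta\lambda_jc_j|\le C|\mu_j|(1+\|u\|)\|\nabla\tu\|.
\end{equation}

\subsection{Stress-driven walls, arbitrary periods}

\begin{proposition}\label{prop:compact}
Impose {\rm(S)}. There is $C_*$, depending only on the periods, with the following property. For all $\nu\in(0,1]$ and $T>0$ there is $\beta_0$ such that, if $|\beta|\ge\beta_0$, every Leray--Hopf solution with $\|u(0)\|\le R$ satisfies
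\[
\int_0^T\|u\|^2\le C_*\nu^{-3}\|u(0)\|^2.
\]
\end{proposition}

\begin{proof}[Proof of part (1) of Theorem \ref{thm:global}]
By Lemma \ref{lem:absorb} we may assume that $\|u(0)\|\le R$. Apply Proposition \ref{prop:compact} with $T=1+8C_*\nu^{-3}$. There is then an admissible time $s\in[1,T]$ with $\|u(s)\|\le\frac12\|u(0)\|$. We restart the solution at $s$ and iterate. Between two such times, \eqref{eq:energy} shows that $\|u\|$ grows by a factor at most $e^{T/2}$. Hence $\|u(t)\|$ decays exponentially.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Fix $\nu$ and $T$. Consider solutions $u_n$ with rotation speeds $|\beta_n|\to\infty$ and with $\varepsilon_n=\|u_n(0)\|\in(0,R]$. Put $v_n=u_n/\varepsilon_n$. It suffices to prove that, along a subsequence,
\begin{equation}\label{eq:goal}
\limsup_{n\to\infty}\int_0^T\|v_n\|^2\le C\nu^{-3},
\end{equation}
with $C$ depending only on the periods. By \eqref{eq:energy}, the sequence $v_n$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$ on $[0,T]$.

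\emph{Step 1: the wave stress disappears.} Let $X$ be a smooth field as in \eqref{eq:A}, and let $\vartheta\in C^1([0,T])$. We claim that
\begin{equation}\label{eq:stress}
\int_0^T\vartheta(t)\int_D(\widetilde v_n\cdot\nabla X)\cdot\widetilde v_n\longrightarrow0.
\end{equation}
By \eqref{eq:tail}, replacing $\widetilde v_n$ by $\Pi_N\widetilde v_n$ causes an error $O(N^{-1/2})$, uniformly in $n$. After this replacement, the inner integral is the finite sum $\sum A_{jm}(X)c_jc_m$, where $c_j$ are now the amplitudes of $v_n$. The terms with $\lambda_j+\lambda_m=0$ cancel by Lemma \ref{lem:null}. For the others, \eqref{eq:amplitude} shows that
\[
\ddt(c_jc_m)+i\beta_n(\lambda_j+\lambda_m)c_jc_m
\]
is bounded in $L^1(0,T)$. An integration by parts in time shows that they contribute $O(|\beta_n|^{-1})$. Letting first $n\to\infty$ and then $N\to\infty$ proves \eqref{eq:stress}.

\emph{Step 2: the planar limit.} Let $W_n=(\overline v_n^1,\overline v_n^2,0)$. Since \eqref{eq:planar} does not contain $\beta$, the sequence $\de_tW_n$ is bounded in $L^2_t$ with values in a negative Sobolev space. By the Aubin--Lions lemma we may assume that $W_n\to W$ in $L^2_tL^2$. We may also assume that $\varepsilon_n\to\varepsilon$ and that $W_n(0)$ converges weakly. By \eqref{eq:stress}, $W$ is a weak solution of the two-dimensional problem
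\[
\de_tW+y\de_xW+W^2e_1+\varepsilon W\cdot\nabla W-\nu\Delta W+\nabla p=0
\]
with (S), with zero mean, and with $\|W(0)\|\le1$.

The energy equality gives $\|W\|\le C$ on $[0,1]$, and a time $t_1\le1$ with $\|\nabla W(t_1)\|^2\le C\nu^{-1}$. The vorticity of $W$ solves an advection--diffusion equation with no source and with zero boundary values. After $t_1$ it therefore decays in $L^2$ like $e^{-c\nu(t-t_1)}$. Hence $\int_0^T\|W\|^2\le C\nu^{-2}$, with $C$ independent of $T$ and $\varepsilon$.

\emph{Step 3: the total energy.} By \eqref{eq:energy},
\[
\nu\int_0^T\|\nabla v_n\|^2\le\frac12+\frac12\int_0^T\|W_n\|^2+\Big|\int_0^T\!\!\int_D\widetilde v_n^1\widetilde v_n^2\Big|.
\]
The last term tends to zero, by \eqref{eq:stress} with $X=V$. Step 2 and Poincar\'e's inequality now give \eqref{eq:goal}.
\end{proof}

\subsection{Stress-driven walls, polynomial rotation speed}
We assume (S), and that the periods are as in Lemma \ref{lem:divisors}. Let $H^r_h$ denote the Sobolev space in the variables $(x,z)$, and set
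\[
|f|_0=\|f\|_{L^2_yH^1_h},\qquad|f|_1=|f|_0+|\nabla f|_0,\qquad\|f\|_{Z(s,t)}^2=\sup_{[s,t]}|f|_0^2+\int_s^t|f|_1^2.
\]
For the wave part, $|\tu|_0^2$ and $|\tu|_1^2$ are comparable to
\[
\cE=\|\nabla'\tu\|^2\qquad\text{and}\qquad\cD=\|\nabla\nabla'\tu\|^2,
\]
respectively, and $\cE\le C\cD$. The norm $Z$ controls the nonlinearity with some tangential regularity to spare.

\begin{lemma}\label{lem:product}
If $f$ is divergence-free and tangent to the walls, then
\[
\|f\cdot\nabla g\|_{L^2_tL^2_yH^{1/4}_h}\le C\|f\|_Z\|g\|_Z.
\]
\end{lemma}

\begin{proof}
In two dimensions, multiplication maps $H^1\times H^{1/2}$ into $H^{1/4}$. Since $f^2=0$ on the walls and $\de_yf^2=-\de_xf^1-\de_zf^3$, we have
\[
\|f^2\|_{L^\infty_yH_h^{1/2}}^2\le C\|f^2\|_{L^2_yH^1_h}\|\de_yf^2\|\le C|f|_0^2.
\]
So the $L^2_yH^{1/4}_h$ norm of $f^2\de_yg$ is at most $C|f|_0|g|_1$. The other two terms are bounded by
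\[
C\|f\|_{L^\infty_yH^1_h}\|\nabla'g\|_{L^2_yH^{1/2}_h}\le C\big(|f|_0|f|_1|g|_0|g|_1\big)^{1/2}.
\]
It remains to square and integrate in time.
\end{proof}

Let $u$ be a strong solution. When we pair \eqref{eq:wave} with $-\Delta'\tu$, the Coriolis term and the pressure drop out, and
\begin{equation}\label{eq:tangential}
\frac12\ddt\cE+\nu\cD=\langle\cN,\Delta'\tu\rangle.
\end{equation}
The key estimate is that the right-hand side is small after integration in time.

\begin{proposition}\label{prop:osc}
There is an absolute constant $\theta_1>0$ with the following property. Let $|\beta|\ge1$, let $u$ be a strong solution on $[s,t]$, and let $K\ge1$ bound $\|u\|_{Z(s,t)}$ and $\|\de_t\ou\|_{L^2(s,t;L^2)}$. Then
\[
\Big|\int_s^t\langle\cN,\Delta'\tu\rangle\Big|\le CK^2|\beta|^{-\theta_1}\|\tu\|_{Z(s,t)}^2.
\]
\end{proposition}

\begin{proof}
The projections $\Pi_N$ are not uniformly bounded on $H^1$. We therefore truncate in two steps, at frequencies $N\ge1$ and $N_1=N^{11}$.

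\emph{Step 1: the test function.} By Lemma \ref{lem:product}, the norm of $\cN$ in $L^2_tL^2_yH^{1/4}_h$ is at most $CK\|\tu\|_Z$. The projection $\Pi_N$ commutes with $\nabla'$. So \eqref{eq:tail} gives $\|\nabla'(1-\Pi_N)\tu\|\le CN^{-1/2}|\tu|_1$, while $\|\Delta'(1-\Pi_N)\tu\|\le C|\tu|_1$. By interpolation,
\[
\||\nabla'|^{7/4}(1-\Pi_N)\tu\|\le CN^{-1/8}|\tu|_1.
\]
We may thus replace $\Delta'\tu$ by $\psi=\Delta'\Pi_N\tu$, with an error at most $CKN^{-1/8}\|\tu\|_Z^2$.

\emph{Step 2: the other factors.} Integration by parts gives
\[
\langle\cN,\psi\rangle=-\int_D(\cV\otimes\tu+\tu\otimes\cV+\tu\otimes\tu):\nabla\psi,\qquad\|\nabla\psi\|_{L^\infty}\le CN^5\|\tu\|.
\]
In the tensor we replace $\tu$ by $\Pi_{N_1}\tu$. By \eqref{eq:tail}, the time integral of the error is at most $CKN^5N_1^{-1/2}\|\tu\|_Z^2=CKN^{-1/2}\|\tu\|_Z^2$. What remains is, up to sign, the time integral of
\begin{equation}\label{eq:sum}
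\sum_{j,m}\kappa_m^2A_{jm}(\cV)\,c_jc_m+\sum_{j,j',m}\kappa_m^2\Big(\int_D(\phi_j\cdot\nabla\phi_{j'})\cdot\phi_m\Big)c_jc_{j'}c_m.
\end{equation}
The sums run over $|\mu_j|,|\mu_{j'}|\le N_1$ and $|\mu_m|\le N$.

\emph{Step 3: resonant terms.} In the first sum, only pairs with $l_j+l_m=0$ contribute. Consider those with $\lambda_j+\lambda_m=0$. By Lemma \ref{lem:divisors} they have $\kappa_j=\kappa_m$ and $\mu_j=\mu_m$, so that $|\mu_j|\le N$ as well. This set of pairs is therefore symmetric in $(j,m)$, and so is the weight $\kappa_m^2$ on it. By Lemma \ref{lem:null}, these terms add up to zero.

\emph{Step 4: oscillating terms.} Each of the other terms in \eqref{eq:sum} has the form $\alpha\Gamma$, where $\Gamma$ is a product of two or three amplitudes. By Lemma \ref{lem:divisors}, the sum $\lambda$ of the corresponding $\lambda_j$ satisfies $|\lambda|\ge cN_1^{-52}$. By \eqref{eq:A},
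\[
|\alpha|\le CN_1^3K,\qquad|\dot\alpha|\le CN_1^3\|\de_t\ou\|
\]
for the quadratic terms. For the cubic terms, $\alpha$ is constant and $|\alpha|\le CN_1^3$. Now write
\[
i\beta\lambda\int_s^t\alpha\Gamma=-\big[\alpha\Gamma\big]_s^t+\int_s^t\dot\alpha\Gamma+\int_s^t\alpha(\dot\Gamma+i\beta\lambda\Gamma).
\]
By \eqref{eq:amplitude} and $|c_j|\le\|\tu\|\le K$, the right-hand side is at most $CN_1^4K^2\|\tu\|_Z^2$ in modulus. There are at most $CN_1^9$ terms, so together they contribute at most $CK^2N_1^{65}|\beta|^{-1}\|\tu\|_Z^2$.

Since $N_1^{65}=N^{715}$, the choice $N=|\beta|^{1/716}$ proves the proposition.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:global}]
By Lemma \ref{lem:absorb} and weak-strong uniqueness, it suffices to treat the strong solution with $\|u(0)\|_{H^1}\le R$. Let $[0,T^*)$ be its maximal interval of existence. We make the bootstrap assumption
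\begin{equation}\label{eq:boot}
\|\tu\|_{Z(0,T)}\le2C_0R\nu^{-1/2}
\end{equation}
for some $T<T^*$, where $C_0$ is a large constant depending only on the periods. This holds for small $T$.

By Lemma \ref{lem:product}, $\|F\|_{L^2_tL^2}\le C\|\tu\|_Z^2\le C\nu^{-1}$. Lemma \ref{lem:planar} bounds $\ou$ in $L^\infty_tH^1\cap L^2_tH^2$, and hence in $Z$, by $C\nu^{-b}$. Equation \eqref{eq:planar} and Lemma \ref{lem:product} then bound $\de_t\ou$ in $L^2_tL^2$ in the same way. So Proposition \ref{prop:osc} applies with $K=C\nu^{-b}$ on every subinterval of $[0,T]$.

Suppose that $|\beta|\ge C\nu^{-\gamma}$, with $\gamma$ a large absolute constant and $C$ large. Then \eqref{eq:tangential} gives, for $0\le s\le t\le T$,
\[
\cE(t)+2\nu\int_s^t\cD\le\cE(s)+\frac\nu4\Big(\sup_{[s,T]}\cE+\int_s^T\cD\Big).
\]
Consequently,
\begin{equation}\label{eq:monotone}
\sup_{[s,T]}\cE+\nu\int_s^T\cD\le4\cE(s).
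\end{equation}
Taking $s=0$ improves the constant in \eqref{eq:boot} from $2C_0$ to $C_0$, provided $C_0$ was chosen large enough. By continuity, \eqref{eq:boot} and \eqref{eq:monotone} hold for all $T<T^*$.

Lemma \ref{lem:product} now bounds $u\cdot\nabla u$ in $L^2(0,T^*;L^2)$. For fixed $\beta$, the standard $H^1$ estimate for the linear equation shows that $\|u\|_{H^1}$ stays bounded on bounded time intervals. Thus $T^*=\infty$.

By \eqref{eq:monotone}, $\int_s^\infty\cE\le C\nu^{-1}\cE(s)$, so this integral decays exponentially in $s$. Using \eqref{eq:monotone} again, so do $\cE(s)$, $\|\tu\|_{Z(s,\infty)}$ and $\|F\|_{L^2(s,\infty;L^2)}$. Finally, \eqref{eq:enstrophy}, the $L^2$ estimate for $\ou^3$ and Poincar\'e's inequality show that $\|\ou\|$ decays exponentially.
\end{proof}

\subsection{No-slip walls}

\begin{proof}[Proof of Theorem \ref{thm:noslip}]
We work at times after the time $t_0$ of Lemma \ref{lem:absorb}, and put $E=\|\tu\|^2$.

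\emph{Step 1: the wave energy.} Ladyzhenskaya's inequality on each slice $z=\text{const}$ gives
\begin{equation}\label{eq:lady}
\big\|\overline{|f|^2}\big\|\le C\|f\|\|\nabla f\|,\qquad f\in H^1_0(D).
\end{equation}
Hence $\de_t\ou$ is locally square integrable in time, with values in the dual of the divergence-free fields in $H^1_0$. So $\ou$ satisfies the energy equality for \eqref{eq:planar}. Subtracting this from \eqref{eq:energy} gives, for admissible $s$,
\[
\frac12E(t)+\nu\int_s^t\|\nabla\tu\|^2\le\frac12E(s)-\int_s^t\!\!\int_D(\tu\cdot\nabla\cV)\cdot\tu.
\]
By \eqref{eq:lady} and Young's inequality,
\begin{equation}\label{eq:waveenergy}
E(t)+\nu\int_s^t\|\nabla\tu\|^2\le E(s)+\int_s^tgE,\qquad g=C\nu^{-1}(1+\|\nabla u\|^2).
\end{equation}
In particular $E(t)\le E(s)\exp\int_s^tg$. By Lemma \ref{lem:absorb},
\begin{equation}\label{eq:g}
\int_s^tg\le C\nu^{-3}+C_1\nu^{-2}(t-s).
\end{equation}

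\emph{Step 2: wall damping.} The right-hand side of \eqref{eq:wave} is $\nabla\cdot\Sigma$, with
\[
\|\Sigma\|_{L^{3/2}}\le C(1+\|u\|)\|\tu\|_{L^6}\le C\nu^{-1/2}\|\nabla\tu\|.
\]
Take $\delta=c_1\nu^{15/2}$, with $c_1$ small. Since $\frac12+\frac{75}4<20$, Proposition \ref{prop:wall} applies when $|\beta|\ge C\nu^{-20}$ with $C$ large. It gives
\[
\lambda\int_s^tE\le\nu\int_s^t\|\nabla\tu\|^2+\frac12\big(E(s)+E(t)\big),\qquad\lambda=c\,\nu\delta^{-2/5}.
\]
We fix $c_1$ so that $\lambda\ge15C_1\nu^{-2}+10$. Together with \eqref{eq:waveenergy}, this yields
\begin{equation}\label{eq:damped}
2\lambda\int_s^tE\le3E(s)+2\int_s^tgE.
\end{equation}

\emph{Step 3: decay.} Let $h=5/\lambda$ and $G=\int_s^{s+h}g$. By \eqref{eq:damped} and Step 1,
\[
2\lambda\int_s^{s+h}E\le(3+2Ge^G)E(s)\le3e^{2G}E(s).
\]
We also have $E(s+h)\le e^GE(s')$ for almost every $s'\in(s,s+h)$. Averaging in $s'$ gives
\[
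E(s+h)\le\tfrac3{10}e^{3G}E(s)\le e^{-1+3G}E(s).
\]
For almost every $s$, all the times $s+nh$ are admissible. We iterate, use Step 1 between these times, and apply \eqref{eq:g}. This gives
\[
E(t)\le C_\nu\exp\big(-(\lambda/5-3C_1\nu^{-2})(t-s)\big)E(s)\le C_\nu e^{-2(t-s)}E(s),
\]
with $C_\nu$ independent of $t$. This is the first assertion.

\emph{Step 4: the planar part.} Fix $T>0$. Let $U$ solve \eqref{eq:planar} with $F=0$ on $[t,t+T]$, with $U(t)=\ou(t)$. The usual two-dimensional difference estimate and \eqref{eq:lady} give
\[
\ddt\|\ou-U\|^2\le Cg\|\ou-U\|^2+C\nu^{-1}E\,\|\nabla\tu\|^2.
\]
By \eqref{eq:g}, Lemma \ref{lem:absorb} and Step 3, $\|(\ou-U)(t+T)\|\to0$ as $t\to\infty$.

The data $\ou(t)$ lie in a fixed bounded set. The component $U^3$ is a passive scalar with zero boundary values, so it decays like $e^{-c\nu T}$. The pair $(U^1,U^2)$ solves the $2d$ problem. Hence $\operatorname{dist}(U(t+T),\mathscr A_\nu)\to0$ as $T\to\infty$, uniformly in $t$. Letting first $t\to\infty$ and then $T\to\infty$ proves the second assertion.
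\end{proof}

\subsection{The unbounded domain}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $M=|\beta|^\theta$, which bounds $\nu^{-1}$ and $\|u(0)\|_{H^1}$. The nonlinear terms that involve waves are
\[
\cQ=\tu\cdot\nabla u+\ou\cdot\nabla\tu.
\]
Indeed, $\ou$ solves \eqref{eq:planar} with $F=-\overline\cQ$, and $\tu$ solves the linearized equation with force $-\widetilde\cQ$. We run a bootstrap argument on the continuous function
\[
n(T)=\Big(\int_0^Te^{\nu t/2}\|\cQ\|^2\,dt\Big)^{1/2}.
\]
Assume that $n(T)\le1$ for some $T$ less than the lifespan.

\emph{Step 1: polynomial bounds.} By Lemma \ref{lem:semigroup},
\begin{equation}\label{eq:duhamel}
\|\tu(t)-S(t)\tu(0)\|\le C\nu^{-1/3}\int_0^te^{-\nu(t-s)}\|\cQ(s)\|\,ds\le C\nu^{-5/6}e^{-\nu t/4}n(T).
\end{equation}
The first inequality and Young's convolution inequality bound $e^{\nu t/4}\|\tu\|$ in $L^2(0,T)$ by $CM^b$. When we pair the equation with $-\Delta\tu$, the Coriolis term vanishes, and
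\[
\ddt\|\nabla\tu\|^2+\nu\|\Delta\tu\|^2\le C\nu^{-1}\big(\|\tu\|^2+\|\cQ\|^2\big).
\]
We multiply by $e^{\nu t/2}$ and use $\|\tu\|\le\|\nabla\tu\|\le\|\Delta\tu\|$. We also apply Lemma \ref{lem:planar}, noting that $\|\cQ\|_{L^1_tL^2}\le C\nu^{-1/2}$. The result is
\begin{equation}\label{eq:K}
\sup_{[0,T]}\|u\|_{H^1}^2+\int_0^Te^{\nu t/2}\|\tu\|_{H^2}^2\le K^2,\qquad K=CM^b.
\end{equation}

\emph{Step 2: dispersion.} Split $\tu=P_N\tu+(1-P_N)\tu$. The inequalities of Bernstein and Sobolev give
\begin{equation}\label{eq:Q}
\|\cQ\|\le CK\big(N\|P_N\tu\|_{L^\infty}+N^{-1/2}\|\tu\|_{H^2}\big).
\end{equation}
With $N=1$ this shows that $\|\cQ\|\le CK\|\tu\|_{H^2}$. The field $\tu$ satisfies the equation of Lemma \ref{lem:disp} with
\[
g=\nu\Delta\tu-\tu^2e_1+2\nabla\Delta^{-1}\de_x\tu^2-\PP\widetilde\cQ,\qquad\|g\|\le CK\|\tu\|_{H^2}.
\]
If $T\ge|\beta|^{-1/2}$, we cover $[0,T]$ by subintervals of length $|\beta|^{-1/2}$ with overlap at most two. Lemma \ref{lem:disp} and \eqref{eq:K} then give
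\[
\int_0^Te^{\nu t/2}\|P_N\tu\|_{L^\infty}^2\le CN^{9/2}|\beta|^{-1/6}K^4.
\]
For smaller $T$, the same bound follows from Bernstein's inequality. We insert this in \eqref{eq:Q} and take $N=|\beta|^{1/45}$, to find
\[
n(T)^2\le CK^6\big(N^{13/2}|\beta|^{-1/6}+N^{-1}\big)\le CM^b|\beta|^{-1/45}.
\]

\emph{Step 3: conclusion.} If $\theta$ is small and $|\beta|$ is large, the last bound gives $n(T)\le|\beta|^{-1/100}<1$. By continuity this holds throughout the lifespan, and \eqref{eq:K} shows that the solution is global. After decreasing $\theta$ if necessary, \eqref{eq:duhamel} gives the stated estimate for $\tu$. Finally, $\|\tu(t)\|\to0$ by Lemma \ref{lem:semigroup}, and $\|\ou(t)\|\to0$ by Lemma \ref{lem:planar}.
\end{proof}

\end{document}
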